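\documentclass[a4paper,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{hyp}{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Existence and non-existence of weak solutions for the wave equation with non-monotone damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We study the equation $u_{tt}-u_{xx}+g(u_t)=f$ for dampings which dissipate energy but need not be monotone. Dissipation alone does not guarantee existence: for some smooth, bounded, odd $g$ with $sg(s)>0$ for $s\neq0$, and some data of finite energy, the unforced equation has no weak solution on any time interval. We also locate the threshold. Among dampings of polynomial growth, the bound $g'(s)\geq-(1+s^2)\omega(|s|)$ with non-decreasing $\omega$ guarantees global weak solutions for all data of finite energy if and only if $\int^\infty\frac{\mathrm{d}s}{s\omega(s)}=\infty$. For H\"older continuous dampings, existence fails even for Lipschitz data.\medskip

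\textbf{Keywords:} wave equation, non-monotone damping, weak solutions, non-existence, Osgood condition\medskip

\textbf{2020 MSC:} 35L71, 35A01, 35D30, 93C20

\section{Introduction}

By the theorem of Lions and Strauss \cite{LS} and its extension to maximal monotone relations (see \cite{Brezis,HarauxBook}), the equation
\[
u_{tt}-\Delta u+g(u_t)=f
\]
has a global solution for all data of finite energy if $g$ is continuous and non-decreasing with $g(0)=0$. The energy estimate needs much less than monotonicity, namely the sign condition
\begin{equation}\label{eq:sign}
sg(s)\geq0\quad(s\in\R).
\end{equation}
For a nonlinear term $g(u)$ in place of $g(u_t)$, Strauss \cite{Strauss} proved that continuity and \eqref{eq:sign} suffice for the existence of global weak solutions. His argument does not extend to damping terms, because the energy gives no compactness for $u_t$. This leads to the following question, which is formulated explicitly by Pierre and Vancostenoble \cite{PV}: if the damping is only assumed to decrease the energy, do solutions still exist for all times? They answered it affirmatively for a string with damping at the boundary.

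We show that for interior damping the answer is negative, already for a string and already locally in time. The damping in our example is smooth and bounded, and it is uniformly as close to a monotone saturation as one likes. We also determine how far $g$ may deviate from monotonicity. For instance, $g'(s)\geq-Cs^2\log|s|$ for large $|s|$ suffices for global existence, while the same bound with $(\log|s|)^{1+\epsilon}$ does not.

Non-monotone dampings have mostly been studied with regard to the long-time behaviour. Weak decay of global solutions is proved in \cite{Slemrod,Vancostenoble,Haraux2001} and strong decay in one dimension in \cite{Feireisl}. As to existence, the standard condition is a lower bound $g'\geq-C$, as in \cite{MV}, which makes $g$ a Lipschitz perturbation of a monotone function. In one dimension, Chitour, Marx and Prieur \cite{CMP} obtain global solutions for locally Lipschitz dampings and data in $W^{1,\infty}\times L^\infty$. They also state an extension to unbounded data, which by our example needs an additional hypothesis (see Remark~\ref{rem:scope}). For equations $z_{xy}=F(x,y,z,z_x,z_y)$ it goes back to Hartman and Wintner \cite{HW} that continuity of $F$ does not yield solutions with continuous first derivatives. Moreover, Peano's theorem fails for abstract differential equations in infinite dimensions \cite{Godunov}.

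Unlike these two counterexamples, ours has to exclude all weak solutions, and the only nonlinearity at our disposal is a single dissipative function of one real variable. The mechanism is as follows. A wave travelling to the right crosses infinitely many thin strips, which travel to the left. On each strip the data place $u_t$ near a different value, so each strip sees its own part of the graph of $g$. We group the strips into stages, and there is no first stage. After normalisation, a stage leaves a rapidly oscillating wave with values near $\pm1$ almost unchanged, and it turns any other admissible wave into one of this kind. So every stage receives a wave with values near $\pm1$ from its predecessor, and none of them makes a substantial change. One fixed function would then have to oscillate on arbitrarily small scales, which is impossible. The logical pattern is that of Benardete's paradox \cite{Benardete}.

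Section~2 fixes the notion of solution and introduces the Goursat problem on a single strip. In Section~3 we state both theorems and prove the existence result. Section~4 contains the construction of one stage. In Section~5 we combine infinitely many stages and prove the non-existence result.

\section{Preliminaries}

Let $\Omega\coloneqq(-1,1)$, $u_0\in H_0^1(\Omega)$, $u_1\in L^2(\Omega)$ and $f\in L^1_{\mathrm{loc}}([0,\infty);L^2(\Omega))$. We consider
\begin{equation}\label{eq:wave}
u_{tt}-u_{xx}+g(u_t)=f,\qquad u(t,\pm1)=0,\qquad u(0)=u_0,\quad u_t(0)=u_1.
\end{equation}

\begin{defn*}
A \emph{weak solution} of \eqref{eq:wave} on $(0,t_0)$ is a function $u\in L^\infty(0,t_0;H^1_0(\Omega))$ with $u_t\in L^\infty(0,t_0;L^2(\Omega))$, $g(u_t)\in L^1((0,t_0)\times\Omega)$ and $u(0)=u_0$ such that
\[
\int_0^{t_0}\!\!\int_\Omega-u_t\psi_t+u_x\psi_x+(g(u_t)-f)\psi\dd x\dd t=\int_\Omega u_1\psi(0,\cdot)\dd x\quad(\psi\in C_c^\infty([0,t_0)\times\Omega)).
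\]
It is \emph{global} if this holds for every $t_0>0$.
\end{defn*}

The Riemann invariants $U^\pm\coloneqq\frac12(u_t\mp u_x)$ of a weak solution satisfy
\begin{equation}\label{eq:riemann}
(\partial_t\pm\partial_x)U^\pm=\tfrac12(f-g(u_t)),\qquad u_t=U^++U^-.
\end{equation}
The right-hand side is integrable, so these equations can be integrated along almost every characteristic. In characteristic coordinates we shall meet the system
\begin{equation}\label{eq:goursat}
p(\xi,\eta)=\varphi(\xi)+\int_0^\eta G(\xi,v(\xi,\eta'))\dd\eta',\qquad q(\xi,\eta)=\int_0^\xi G(\xi',v(\xi',\eta))\dd\xi',
\end{equation}
where $v\coloneqq p+q$, on a rectangle $[0,T]\times[0,w]$ with $T,w\in(0,1]$.

\begin{lem}\label{lem:goursat}
Let $G:[0,T]\times\R\to\R$ be Borel and uniformly Lipschitz in the second variable, and let $G(\cdot,0)$ be bounded. For each bounded Borel function $\varphi$, system \eqref{eq:goursat} has exactly one bounded Borel solution, and $q$ is Lipschitz continuous. Every bounded measurable pair satisfying \eqref{eq:goursat} almost everywhere agrees with this solution almost everywhere.
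\end{lem}

\begin{proof}
For large $\lambda$, the right-hand side of \eqref{eq:goursat} is a contraction in the norm $\sup\e^{-\lambda(\xi+\eta)}(|p|+|q|)$, and also in the corresponding essential supremum norm. Clearly $p$ is Lipschitz in $\eta$ and $q$ is Lipschitz in $\xi$. By Gronwall's lemma, $q$ is then Lipschitz in $\eta$ as well.
\end{proof}

\begin{defn*}
A \emph{layer} is a pair $\mathcal L=(G,w)$, where $G:\R\to\R$ is smooth with $G$ and $G'$ bounded, and $w\in(0,1]$ is called the \emph{width}. For an \emph{input} $\varphi$, the \emph{output} is $\mathcal L\varphi\coloneqq p(\cdot,w)$, where $(p,q)$ solves \eqref{eq:goursat}. For $a>0$, the layer $(aG(\cdot/a),w)$ is called $\mathcal L$ \emph{scaled by} $a$.
\end{defn*}

\begin{rem}
The scaled layer maps $a\varphi$ to $a\mathcal L\varphi$. By uniqueness, layers are causal: the solution for $\xi\leq\xi_0$ depends only on $\varphi|_{[0,\xi_0]}$.
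\end{rem}

\begin{defn*}
For $\varphi\in L^\infty(0,T)$ we set
\[
[\varphi]\coloneqq\sup\Bigl\{\Bigl|\int_I\varphi\Bigr|\,;\,I\subseteq[0,T]\text{ an interval}\Bigr\}.
\]
We call $\varphi$ \emph{$\delta$-binary} if $\bigl||\varphi|-1\bigr|\leq\delta$ outside a set of measure at most $\delta$.
\end{defn*}

We write $|A|$ for the Lebesgue measure of $A$ and put $\sgn0\coloneqq1$.

\section{The main result}

From now on, $\omega:[0,\infty)\to[1,\infty)$ is continuous and non-decreasing. It measures the admissible deviation from monotonicity.

\begin{hyp}\label{hyp:g}
The function $g:\R\to\R$ is continuous and satisfies:
\begin{enumerate}[(a)]
\item $sg(s)\geq0$ and $|g(s)|\leq C(1+|s|)^\beta$ for some $C,\beta\geq0$ and all $s\in\R$,
\item $g(s_2)-g(s_1)\geq-(1+M^2)\,\omega(M)\,(s_2-s_1)$ whenever $-M\leq s_1\leq s_2\leq M$.
\end{enumerate}
\end{hyp}

Together, the next two theorems show that Hypotheses~\ref{hyp:g} guarantee existence for all data if and only if
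\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{\mathrm{d}s}{s\,\omega(s)}=\infty.
\end{equation}

\begin{thm}[Existence]\label{thm:exist}
Assume Hypotheses~\ref{hyp:g} and \eqref{eq:osgood}. Then \eqref{eq:wave} has a global weak solution for all $u_0\in H_0^1(\Omega)$, $u_1\in L^2(\Omega)$ and $f\in L^1_{\mathrm{loc}}([0,\infty);L^2(\Omega))$.
\end{thm}

For the converse we fix a smooth saturation, that is, an odd $g_0\in C^\infty(\R)$ with $0\leq g_0'\leq1$, $g_0'(0)=1$ and $g_0=1$ on $[2,\infty)$.

\begin{thm}[Non-existence]\label{thm:nonexist}
Let $0<\delta\leq\frac12$. There are an odd function $g$, with $g=g_0$ on $[-9,9]$ and $|g-g_0|\leq\delta$ on $\R$, and data $(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega)$ such that \eqref{eq:wave} with $f=0$ has no weak solution on $(0,t_0)$ for any $t_0>0$. Any one of the following can be arranged in addition:
\begin{enumerate}[(a)]
\item $g\in C^\infty(\R)$ and $|g'(s)|\leq(1+s^2)\,\omega(|s|)$, for a given $\omega$ which violates \eqref{eq:osgood};
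\item $g\in C^\infty(\R)$ and $u_0',u_1\in L^r(\Omega)$ for all $r<\infty$;
\item $g$ is H\"older continuous with a given exponent $\alpha<1$, and $u_0',u_1\in L^\infty(\Omega)$.
\end{enumerate}
Version \textup{(b)} also holds with the linear damping $s\mapsto s$ in place of $g_0$, if one allows a force $f\in L^\infty(0,\infty;L^2(\Omega))$.
\end{thm}

\begin{example}
The dampings $s(2+\sin s^2)$ and $s|s|(2+\sin s)$ satisfy Hypotheses~\ref{hyp:g} with constant $\omega$, although their derivatives are not bounded below. Condition \eqref{eq:osgood} holds if $\omega(s)$ grows like $\log s$ or $\log s\cdot\log\log s$. It fails if $\omega(s)$ grows like $(\log s)^{1+\epsilon}$.
\end{example}

\begin{rem}\label{rem:scope}
\begin{enumerate}[(a)]
\item The proof of Theorem~\ref{thm:nonexist} uses the equation only near the point $(t,x)=(0,0)$. The length of the interval and the boundary conditions therefore play no role.
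\item Item~2 of \cite[Theorem 1]{CMP} asserts existence for odd, locally Lipschitz, linearly bounded dampings with $g'(0)>0$ and data in $W_0^{1,r}\times L^r$. The example in Theorem~\ref{thm:nonexist}~(b) satisfies these assumptions. For finite $r$, that statement thus needs a further hypothesis, such as global Lipschitz continuity of $g$. The result of \cite{CMP} for $r=\infty$ is not affected.
\item We make no claim on uniqueness in Theorem~\ref{thm:exist}. Both theorems concern one space dimension. In higher dimensions, our construction excludes only solutions which depend on a single space variable.
\end{enumerate}
\end{rem}

The rest of this section contains the proof of Theorem~\ref{thm:exist}. We compare approximate solutions with their translates. For monotone terms commuting with translations, this is a well-known way to get estimates independent of the regularisation (see \cite{Brezis} and \cite[Section 3]{Trostorff}). Here we translate along a characteristic, which makes one of the two Riemann invariants harmless. We measure the other with a functional of the type used by Crippa and De~Lellis \cite{CDL}.

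Let $g_k$ be the function which interpolates $g$ piecewise affinely at the points of $k^{-1}\mathbb Z\cap[-k,k]$ and is constant on either side of $[-k,k]$. It is Lipschitz continuous and satisfies Hypotheses~\ref{hyp:g}~(a) uniformly in $k$, and $g_k\to g$ locally uniformly. Let $u^k$ be the global solution of \eqref{eq:wave} with $g_k$ in place of $g$.

We extend $u^k$ and $f$ by odd reflection to $\mathbb T\coloneqq\R/4\mathbb Z$. Put $\iota\coloneqq1$ on $(-1,1)$, $\iota\coloneqq-1$ on $(1,3)$, and
\[
v_k\coloneqq\partial_tu^k,\qquad\Gamma_k\coloneqq\iota\,g_k(\iota v_k).
\]
The Riemann invariants $U_k^\pm$ then satisfy \eqref{eq:riemann} on $\mathbb T$ with right-hand side $\frac12(f-\Gamma_k)$. Note that $s\mapsto-g(-s)$ also satisfies Hypotheses~\ref{hyp:g}. Fix $t_0>0$. The energy identity gives
\begin{equation}\label{eq:energy}
\sup_{t\leq t_0+1}\|U_k^\pm(t)\|_{L^2(\mathbb T)}+\int_0^{t_0+1}\!\!\int_{\mathbb T}v_k\Gamma_k\leq C,\qquad v_k\Gamma_k\geq0.
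\end{equation}
Let $\gamma\coloneqq1/(\beta+1)$. Distinguishing the cases $|v_k|\geq V^\gamma$ and $|v_k|<V^\gamma$, we find
\begin{equation}\label{eq:gamma}
|\Gamma_k|\leq V^{-\gamma}(v_k\Gamma_k+CV)\quad(V\geq1).
\end{equation}
In particular, $(\Gamma_k)_k$ is equi-integrable.

\begin{prop}\label{prop:translate}
Let $(\tau_hz)(t,x)\coloneqq z(t+h,x-h)$. Then $\tau_hU_k^+-U_k^+\to0$ in $L^1((0,t_0)\times\mathbb T)$ as $(h,k)\to(0+,\infty)$.
\end{prop}

\begin{proof}
Put $P\coloneqq\tau_hU_k^+-U_k^+$ and $Q\coloneqq\tau_hU_k^--U_k^-$. Since $\tau_h$ moves along the characteristics of $U_k^-$, we have $\|Q\|_{L^1}\leq Ch$. The function $U^+(0)\coloneqq U_k^+(0)$ is independent of $k$, and
\[
\|P(0)\|_{L^1}\leq\|U^+(0,\cdot-2h)-U^+(0)\|_{L^1}+\int_0^h\|f-\Gamma_k\|_{L^1(\mathbb T)}\dd t.
\]
This tends to $0$ with $h$, uniformly in $k$. Furthermore,
\[
(\partial_t+\partial_x)|P|\leq|\tau_hf-f|+X,\qquad X\coloneqq\max\{0,-\sgn(P)(\tau_h\Gamma_k-\Gamma_k)\}.
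\]
Fix $\epsilon\in(0,1)$ and set
\[
y\coloneqq\epsilon+|P|,\qquad V\coloneqq1+|v_k|+|\tau_hv_k|,\qquad N\coloneqq V^2+v_k\Gamma_k+\tau_h(v_k\Gamma_k).
\]
By \eqref{eq:energy}, $N$ is bounded in $L^1$. We claim that
\begin{equation}\label{eq:claim}
X\leq CN\,y\,\omega(y^{-1/\gamma})+R,
\end{equation}
where $C$ does not depend on $\epsilon$, and $R\to0$ in $L^1$ as $(h,k)\to(0+,\infty)$ for fixed $\epsilon$.

Where $V\geq y^{-1/\gamma}$, estimate \eqref{eq:gamma} gives $X\leq CNV^{-\gamma}\leq CNy$. Elsewhere we have $V<y^{-1/\gamma}\leq M\coloneqq\epsilon^{-1/\gamma}$, so $X$ is bounded by a constant depending on $\epsilon$. The points where $|Q|>1$ or $\iota(x-h)\neq\iota(x)$ form a set of measure $O(h)$, and we put their contribution into $R$. At the remaining points, the three numbers $v_k$, $v_k+P=\tau_hv_k-Q$ and $\tau_hv_k$ lie in $[-V,V]$. If $m_M$ is the modulus of continuity of $g$ on $[-M,M]$, then Hypotheses~\ref{hyp:g}~(b) yields
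\[
X\leq(1+V^2)\,\omega(V)\,|P|+m_M(|Q|)+2\sup_{[-M,M]}|g_k-g|.
\]
The last two terms tend to $0$ in $L^1$, and $\omega(V)\leq\omega(y^{-1/\gamma})$. This proves \eqref{eq:claim}.

Now let
\[
\Theta_\epsilon(s)\coloneqq\int_\epsilon^{\epsilon+s}\frac{\mathrm{d}y}{y\,\omega(y^{-1/\gamma})}\quad(s\geq0),
\]
so that $0<\Theta_\epsilon'\leq1/\epsilon$. We integrate $\Theta_\epsilon(|P|)$ along the characteristics and obtain from \eqref{eq:claim} that
\[
\sup_{t\leq t_0}\int_{\mathbb T}\Theta_\epsilon(|P(t)|)\dd x\leq C+\frac1\epsilon\bigl(\|P(0)\|_{L^1}+\|\tau_hf-f\|_{L^1}+\|R\|_{L^1}\bigr).
\]
Hence $\limsup|\{|P|>\lambda\}|\leq Ct_0/\Theta_\epsilon(\lambda)$ for each $\lambda>0$. The substitution $s=y^{-1/\gamma}$ and \eqref{eq:osgood} show that $\Theta_\epsilon(\lambda)\to\infty$ as $\epsilon\to0$. Thus $P\to0$ in measure. As $P$ is bounded in $L^2$, it tends to $0$ in $L^1$.
\end{proof}

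\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Proposition~\ref{prop:translate}, and since finitely many $k$ can be treated one by one, $(U_k^+)_k$ is equicontinuous in $L^1$ under translations in the direction $(1,-1)$. By \eqref{eq:riemann}, the same holds in the direction $(1,1)$. The Kolmogorov--Riesz theorem shows that $(U^+_k)_k$ is relatively compact in $L^1_{\mathrm{loc}}((0,\infty)\times\mathbb T)$. By the symmetry $x\mapsto-x$, so is $(U_k^-)_k$.

Along a subsequence, $u^k$ therefore converges weak-$*$ in the energy space on bounded time intervals to some $u$, and $v_k\to u_t$ almost everywhere. By Vitali's theorem, $g_k(v_k)\to g(u_t)$ in $L^1((0,t_0)\times\Omega)$ for each $t_0$. So we may pass to the limit in the weak formulation.
\end{proof}

\section{Construction of a stage}

All constants in this section, including those implied by $O(\cdot)$, are absolute. In particular, neither they nor the layers depend on $T\in(0,1]$. The parameter $\varepsilon>0$ is always assumed to be below a suitable absolute constant. Our goal is the following statement.

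\begin{prop}\label{prop:stage}
There are six layers $(G_i,w_i)$ with
\begin{equation}\label{eq:size}
w_i\in\{\varepsilon,\varepsilon^{300}\},\quad\spt G_i\subseteq[-\varepsilon^{-301},\varepsilon^{-301}],\quad w_i(\|G_i\|_\infty+\|G_i'\|_\infty)=O(\log\tfrac1\varepsilon),
\end{equation}
whose composition $\mathcal R_\varepsilon$ has the following property. If $|\varphi|\leq3$ and $[\varphi]\leq\varepsilon^{17}$, then there are a Borel set $S\subseteq[0,T]$ and a Borel function $\sigma:[0,T]\to\{-1,1\}$ such that
\begin{equation}\label{eq:pattern}
|[0,T]\setminus S|+[\one_S\sigma]=O(\varepsilon^3)
\end{equation}
and $|\mathcal R_\varepsilon\varphi-\sigma|\leq\varepsilon$ on $S$. If in addition $\varphi$ is $\varepsilon^{17}$-binary, then $\sigma=\sgn\varphi$.
\end{prop}

We use two kinds of layers. In the first kind, $q$ runs quickly through a long part of the graph of $G$ and serves as a clock. Such a layer adds a prescribed profile to its input.

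\begin{lem}\label{lem:clock}
Let $h\in C^\infty(\R)$ with $1\leq h\leq119$ and $|h'|\leq k$, where $k\geq1$. Put
\[
Z(\tau)\coloneqq\frac1w\int_0^\tau h,\qquad G_h\coloneqq\frac1w\,h\circ Z^{-1}.
\]
Then $1/w\leq G_h\leq119/w$ and $|G_h'|\leq k$. If $q'=G_h(p+q)$ on $[\xi_0,T]\subseteq[0,1]$ with $|p|\leq A$ and $|q(\xi_0)|\leq A$, then
\[
\bigl|w\,G_h(p(\xi)+q(\xi))-h(\xi-\xi_0)\bigr|\leq3Ak^2w\quad(\xi_0\leq\xi\leq T).
\]
\end{lem}

\begin{proof}
We have $G_h'\circ Z=h'/h$. The function $\tau\coloneqq Z^{-1}(q)$ satisfies $|\tau(\xi_0)|\leq Aw$ and $\tau'=G_h(p+q)/G_h(q)$, so that $|\tau'-1|\leq Akw$. Hence $|h(\tau)-h(\xi-\xi_0)|\leq2Ak^2w$. Finally, $|wG_h(p+q)-h(\tau)|\leq Akw$.
\end{proof}

In the second kind, the forces acting on $q$ cancel on average. Then $q$ stays small and $p$ relaxes pointwise towards a target $\sigma$.

\begin{lem}\label{lem:relax}
Let $\mathcal L=(LH,w)$ with $H\in C_c^\infty(\R)$ and $L>0$, and put $\Lambda\coloneqq Lw$. Let $[0,T]$ be the disjoint union of Borel sets $S,B,R$, and let $\varphi,\zeta,\sigma$ be bounded Borel functions. Assume:
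\begin{enumerate}[(i)]
\item for $\xi\in S$, we have $H(s)=\sigma(\xi)-s$ for all $s$ within distance $\frac14$ of the segment joining $\zeta(\xi)$ and $\sigma(\xi)$;
\item for $\xi\in R$, we have $H(s)=0$ if $|s-\varphi(\xi)|\leq\frac14$;
\item $d+2(\Lambda+1)\gamma\leq\frac18$, where $d\coloneqq\sup_S|\varphi-\zeta|$ and $\gamma\coloneqq L\bigl([\one_S(\zeta-\sigma)]+\|H\|_\infty|B|\bigr)$.
\end{enumerate}
Then $|q|\leq\frac18$, $\mathcal L\varphi=\varphi$ on $R$, and
\[
\bigl|\mathcal L\varphi-\sigma-\e^{-\Lambda}(\zeta-\sigma)\bigr|\leq d+2\Lambda\gamma\quad\text{on }S.
\]
\end{lem}

\begin{proof}
Let $(p,q)$ solve \eqref{eq:goursat} for the modified nonlinearity which equals $L(\sigma(\xi)-s)$ on $S$, $LH(s)$ on $B$ and $0$ on $R$. For $\xi\in S$ put
\[
y\coloneqq p-\sigma-\e^{-L\eta}(\zeta-\sigma),\qquad Y(\eta)\coloneqq\sup_S|y(\cdot,\eta)|,
\]
with the convention $\sup\emptyset=0$. Then $y_\eta=-L(y+q)$ on $S$, and
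\[
q=-L\int_0^\xi\one_S\,(y+q)\dd\xi'+e\qquad\text{with }|e|\leq\gamma.
\]
The function $\hat q\coloneqq q-e$ vanishes at $\xi=0$ and solves $\hat q_\xi=-L\one_S(\hat q+y+e)$. Therefore $|\hat q|\leq Y+\gamma$ and $|q|\leq Y+2\gamma$. It follows that
\[
\e^{L\eta}Y(\eta)\leq d+L\int_0^\eta\e^{L\eta'}(Y(\eta')+2\gamma)\dd\eta',
\]
and Gronwall's lemma gives $Y(\eta)\leq d+2L\eta\gamma$. By (iii), both $|y|$ and $|q|$ are at most $\frac18$. By (i) and (ii), the modified nonlinearity then coincides with $LH$ along the solution. So $(p,q)$ is the solution for $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
We abbreviate
\[
\rho\coloneqq\varepsilon^3,\qquad K\coloneqq\varepsilon^{-13},\qquad w\coloneqq\varepsilon^{300},\qquad\Lambda\coloneqq4\log\tfrac1\varepsilon.
\]
The first three layers insert short pulses of known height. The fourth is a switch, which fires if the input stays away from $\pm1$ for too long and from then on adds a square wave. The fifth removes the mean of this wave, and the sixth normalises the amplitude. The supports are adjusted at the end.

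\emph{Step 1: reference pulses.} Let $\Pi\coloneqq\bigcup_{k\in\mathbb Z}[k\varepsilon^9,k\varepsilon^9+\varepsilon^{12}]$, and let $E$ be the set of points outside $\Pi$ at distance less than $\varepsilon^{26}$ from $\Pi$. Choose a smooth $\psi:\R\to[0,10]$ with $\psi=10$ on $\Pi$, $\psi=0$ off $\Pi\cup E$ and $|\psi'|=O(\varepsilon^{-26})$. From now on all sets are intersected with $[0,T]$, so that $|\Pi|=O(\rho)$ and $|E|=O(\varepsilon^{17})$.

The first two layers are $(G_{1+\psi},w)$ and $(-1/w,w)$. By Lemma~\ref{lem:clock}, their composition maps $\varphi$ to $\varphi_1=\varphi+\psi+O(\varepsilon^{248})$.

Fix $H_1\in C_c^\infty((5,15))$ with $H_1(s)=10-s$ on $[6,14]$. The third layer is $(\varepsilon^{-1}\Lambda H_1,\varepsilon)$. We apply Lemma~\ref{lem:relax} to the input $\varphi_1$, with $S=\Pi$, $B=E$, $\zeta=\varphi+10$ and target $10$. Since $[\one_\Pi\varphi]=O(\varepsilon^{-9}[\varphi])=O(\varepsilon^8)$, we have $\gamma=O(\varepsilon^7\Lambda)$. The output $\varphi_2$ thus satisfies
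\begin{equation}\label{eq:phi2}
|\varphi_2-10|\leq\rho\text{ on }\Pi,\qquad|\varphi_2-\varphi|\leq\rho\text{ off }\Pi\cup E,\qquad-4\leq\varphi_2\leq16.
\end{equation}
The last bound holds on $E$ too, because $|q|\leq\frac18$ and $\spt H_1\subseteq(5,15)$.

\emph{Step 2: the switch.} Let $\theta$ be the $\rho$-periodic function which equals $1$ on $[0,\rho/2)$ and $-1$ on $[\rho/2,\rho)$. Let $\tilde\theta$ be its mollification at scale $\varepsilon^6$, and put $h\coloneqq60+59\tilde\theta$. Then $1\leq h\leq119$ and $|h'|=O(\varepsilon^{-6})$.

The fourth layer is $(G,w)$, with a smooth $G$ chosen as follows. On $(-\infty,17]$ we require $\varepsilon^4\leq G\leq K$,
\[
G(s)=\begin{cases}\varepsilon^4&\text{if }\dist(s,\{-1,1,10\})\leq3\rho,\\K&\text{if }\dist(s,\{-1,1,10\})\geq4\rho,\end{cases}\qquad|(\log G)'|\leq\ell\coloneqq\frac{20}\rho\log\frac1\varepsilon.
\]
On $[18,\infty)$ we put $G\coloneqq G_h$, and on $[17,18]$ we interpolate between $K$ and $G_h$ with a fixed cut-off function. Then $G\geq K$ on $[10+4\rho,\infty)$ and $|G'|=O(1/w)$.

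Let $(p,q)$ be the solution with input $\varphi_2$, and let $\varphi_3$ be the output. Since $0<G\leq119/w$, the function $q$ increases in $\xi$, and $-4\leq\varphi_2\leq p\leq135$. Let $\xi_*$ be the largest $\xi\in[0,T]$ with $\max_\eta q(\xi,\eta)\leq6\rho$. By continuity, this maximum equals $6\rho$ at $\xi_*$ if $\xi_*<T$. For $\xi\leq\xi_*$ we have $p_\eta\leq K$ as long as $p\leq16\frac12$. Consequently,
\begin{equation}\label{eq:before}
0\leq p-\varphi_2\leq Kw=\varepsilon^{287}\quad\text{and}\quad v\leq17\qquad(\xi\leq\xi_*).
\end{equation}
We derive three properties of the switch.

First, the input is nearly binary up to $\xi_*$. Indeed, let $D$ be the set of those $\xi\leq\xi_*$ outside $\Pi\cup E$ for which $\bigl||\varphi(\xi)|-1\bigr|>12\rho$. On $D$ we have $|v-\varphi|\leq8\rho$, and hence $G(v)=K$. Therefore
\begin{equation}\label{eq:D}
|D|\leq6\rho/K.
\end{equation}

Second, $\xi_*=T$ if $\varphi$ is $\varepsilon^{17}$-binary. To see this, fix $\eta$. As long as $\xi\leq\xi_*$ and $q\leq\rho$, estimates \eqref{eq:phi2} and \eqref{eq:before} give $\dist(v,\{-1,1,10\})\leq3\rho$ outside a set of measure $O(\varepsilon^{17})$. Thus $q\leq\varepsilon^4+O(K\varepsilon^{17})=O(\varepsilon^4)$. So $q$ never reaches $\rho$ on $[0,\xi_*]$, which forces $\xi_*=T$.

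Third, we claim that
\begin{equation}\label{eq:after}
\varphi_3(\xi)=\varphi_2(\xi)+h(\xi-\xi_*)+O(\rho)\qquad(\xi_*+\rho\leq\xi\leq T).
\end{equation}
We may assume $\xi_*+\rho\leq T$. The point is that all lines $\eta=\mathrm{const}$ switch almost simultaneously. Let $q_1,q_2$ be the restrictions of $q$ to two such lines. For $a,b\leq17$ we have $|G(a)-G(b)|\leq\ell|a-b|(G(a)+G(b))$. Hence \eqref{eq:before} yields
\[
|q_1'-q_2'|\leq\ell\,(|q_1-q_2|+\varepsilon^{287})\,(q_1+q_2)'\quad\text{on }[0,\xi_*].
\]
By Gronwall's lemma, $|q_1-q_2|\leq\varepsilon^{287}\e^{12\rho\ell}=\varepsilon^{47}$ there. In particular, $q(\xi_*,\eta)\geq5\rho$ for every $\eta$.

For $\xi\in\Pi$ with $\xi\geq\xi_*$ we now have $v\geq\varphi_2+q\geq10+4\rho$, and so $G(v)\geq K$. The interval $(\xi_*,\xi_*+2\varepsilon^9)$ contains a whole component of $\Pi$, on which $q$ grows by at least $K\varepsilon^{12}=1/\varepsilon$. Hence $q(\cdot,\eta)$ takes the value $22$ at some point $\xi_0(\eta)$ of this interval. From then on $v\geq18$, and Lemma~\ref{lem:clock} gives
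\[
wG(v)=h(\xi-\xi_0(\eta))+O(\varepsilon^{288})=h(\xi-\xi_*)+O(\rho).
\]
Averaging over $\eta\in[0,w]$ proves \eqref{eq:after}.

\emph{Step 3: removing the mean.} Fix a smooth $\chi:\R\to[0,1]$ with $\chi(s)=0$ for $|s|\leq17$ and $\chi(s)=1$ for $|s|\geq18$. The fifth layer is $(-60\chi/w,w)$. Let $(p,q)$ now be its solution with input $\varphi_3$, and let $\varphi_4$ be the output. On $[0,\xi_*]$ we have $|\varphi_3|\leq17$. By uniqueness, $q=0$ and $\varphi_4=\varphi_3$ there.

Suppose that $\xi_*+2\rho\leq T$, and put
\[
I_+\coloneqq\xi_*+\rho+[\tfrac\rho8,\tfrac{3\rho}8],\qquad I_-\coloneqq\xi_*+\rho+[\tfrac{5\rho}8,\tfrac{7\rho}8].
\]
Since $\varphi_3-60\leq p\leq\varphi_3$, estimates \eqref{eq:phi2} and \eqref{eq:after} give $p\geq54$ on $I_+$ and $p\leq18$ on $I_-$. Fix $\eta$. As $q$ is non-increasing, every value of $v$ on $I_+$ exceeds every value of $v$ on $I_-$ by at least $36$. So $|v|\geq18$ on the whole of one of these two intervals. For $\xi\geq\xi_*+2\rho$ it follows that $q\leq-15\rho/w$ and $v\leq135+q\leq-18$. Hence $\varphi_4=\varphi_3-60$ on $[\xi_*+2\rho,T]$.

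\emph{Step 4: normalisation.} Define $\sigma\coloneqq\sgn\varphi$ on $[0,\xi_*]$ and $\sigma\coloneqq\theta(\cdot-\xi_*)$ on $(\xi_*,T]$. If $\varphi$ is $\varepsilon^{17}$-binary, then $\sigma=\sgn\varphi$ by Step~2. Let $S$ be the complement in $[0,T]$ of
\[
B\coloneqq\Pi\cup E\cup D\cup(\xi_*,\xi_*+2\rho)\cup\{\xi>\xi_*\,;\,\tilde\theta(\xi-\xi_*)\neq\theta(\xi-\xi_*)\}.
\]
By \eqref{eq:D}, $|B|=O(\rho)$. On $S$ we have shown that
\begin{align*}
\varphi_4&=\varphi+O(\rho)=\sigma+O(\rho)&&(\xi\leq\xi_*),\\
\varphi_4&=\varphi+59\sigma+O(\rho)&&(\xi>\xi_*).
\end{align*}
Thus $\frac12\leq\sigma\varphi_4\leq63$ on $S$. Since $[\varphi]\leq\rho$ and $[\theta(\cdot-\xi_*)]\leq\rho$, we also get $[\one_S\sigma]+[\one_S\varphi_4]=O(\rho)$. In particular, \eqref{eq:pattern} holds.

Fix $H_2\in C_c^\infty(\R)$ with $H_2(s)=\sgn s-s$ for $\frac14\leq|s|\leq64$. The sixth layer is $(\varepsilon^{-1}\Lambda H_2,\varepsilon)$. Lemma~\ref{lem:relax} applies with $\zeta=\varphi_4$, $R=\emptyset$, $d=0$ and $\gamma=O(\varepsilon^2\Lambda)$. It gives
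\[
|\mathcal R_\varepsilon\varphi-\sigma|\leq63\varepsilon^4+O(\varepsilon^2\Lambda^2)\leq\varepsilon\quad\text{on }S.
\]

It remains to adjust the supports. In the four layers of width $w$, the nonlinearity is bounded by $119/w$ and the inputs above are bounded by $135$. So $|v|\leq120/w$ there. We multiply these nonlinearities by $\chi_0(w\,\cdot)$, where $\chi_0\in C_c^\infty(\R)$ is fixed and equals $1$ on $[-120,120]$. This changes none of the solutions considered, and \eqref{eq:size} holds.
\end{proof}

Successive stages will work at very different amplitudes. The next lemma connects them without accumulating errors. Fix $H_3\in C_c^\infty((-5,5))$ with $|H_3|\leq3$ and $H_3(s)=3\sgn s-s$ for $\frac12\leq|s|\leq4$. We call
\[
\mathcal D_w\coloneqq\Bigl(\frac{\log2}{w}H_3,\,w\Bigr)
\]
the \emph{doubling layer} of width $w$.

\begin{lem}\label{lem:double}
Let $S$ and $\sigma$ be as in Proposition~\ref{prop:stage}, and let $\varepsilon\leq w\leq1$. If $\psi$ is a bounded Borel function with $|\psi-\sigma|\leq\varepsilon$ on $S$, then $|\frac12\mathcal D_w\psi-\sigma|\leq\varepsilon$ on $S$.
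\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:relax} with $\zeta=\sigma$, target $3\sigma$, $R=\emptyset$ and $\Lambda=\log2$. By \eqref{eq:pattern}, $\gamma=O(\varepsilon^2)$. Since $3\sigma+\frac12(\sigma-3\sigma)=2\sigma$, we obtain $|\mathcal D_w\psi-2\sigma|\leq\varepsilon+O(\varepsilon^2)\leq2\varepsilon$ on $S$.
\end{proof}

\section{Non-existence of weak solutions}

We first build an infinite sequence of layers for which the Goursat problem has no solution. Afterwards we realise this sequence by a single damping.

Fix $\alpha\in[\frac12,1)$. This is no restriction in Theorem~\ref{thm:nonexist}~(c), since $g$ will be bounded. Put $\kappa\coloneqq1-\alpha$ and fix an integer $m\geq400/\kappa$. Constants may now depend on $\alpha$ and $m$. We choose negative integer powers $\varepsilon_0,\varepsilon_1,\ldots$ of $2$ such that $\varepsilon_0$ is sufficiently small and
\[
\varepsilon_n\leq a_{n-1}\quad(n\geq1),\qquad\text{where }a_n\coloneqq\varepsilon_n^m.
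\]
For Theorem~\ref{thm:nonexist}~(a) we also require
\begin{equation}\label{eq:epsomega}
\frac{\log(1/\varepsilon_n)}{\omega(\varepsilon_n^{-1/4})}\leq2^{-n}.
\end{equation}
This is possible, because $\frac{\log s}{2\omega(s)}\leq\int_{\sqrt s}^s\frac{\mathrm{d}y}{y\,\omega(y)}\to0$ as $s\to\infty$ if \eqref{eq:osgood} fails.

\begin{defn*}
For $n\geq1$, \emph{stage $n$} begins with the six layers of $\mathcal R_{\varepsilon_n}$, each scaled by $a_n$. They are followed, for $b=a_n,2a_n,4a_n,\ldots,\frac12a_{n-1}$ in this order, by the doubling layer of width $\max\{b^\kappa,\varepsilon_n\}$ scaled by $b$. Stage $n+1$ precedes stage $n$.

We number all these scaled layers backwards as $(F_j,w_j)$, $j\geq1$, beginning with the last layer of stage $1$. We set $\eta_j\coloneqq\sum_{k\geq j}w_k$ and $\ell_j\coloneqq w_j\|F_j'\|_\infty$. Layer $j$ occupies the interval $(\eta_{j+1},\eta_j)$.
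\end{defn*}

\begin{lem}\label{lem:sums}
\begin{enumerate}[(a)]
\item We have $\spt F_j\subseteq[-w_j,w_j]$ and $\|F_j\|_\infty\leq Ca_0^\alpha$, and the $F_j$ are uniformly $\alpha$-H\"older continuous.
\item For each $r\geq0$, the sum $\sum_jj^rw_j^{1/2}$ is finite, and it tends to $0$ as $\varepsilon_0\to0$.
\item If \eqref{eq:osgood} fails and \eqref{eq:epsomega} holds, then $\sum_j\ell_j/\omega(w_j^{-1/4})<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The supports are as claimed, because $a_n\varepsilon_n^{-301}\leq\varepsilon_n^{300}$ and $5b\leq b^\kappa$. Let $b\leq a_0$ be the factor by which layer $j$ is scaled. Then $\|F_j\|_\infty\leq Cb^{\alpha}$ and $\|F_j'\|_\infty\leq Cb^{\alpha-1}$. For doubling layers this follows from $w_j\geq b^\kappa$, and for the others from \eqref{eq:size} and $\varepsilon_n^{-400}\leq a_n^{-\kappa}$. The H\"older bound follows by interpolation.

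(b), (c) Call a doubling layer \emph{regular} if its width is $b^\kappa$. For each $i$ there is at most one regular layer with $b=2^{-i}$. Its index satisfies $j\leq7i$, and $\ell_j\leq C$. So the regular layers contribute to the two sums at most
\[
\sum_{2^{-i}<a_0}(7i)^r2^{-\kappa i/2}\qquad\text{and}\qquad C\sum_{i\geq1}\frac1{\omega(2^{\kappa i/4})}.
\]
The second series converges by the integral test.

The remaining layers of stage $n$ have width at most $\varepsilon_n$. Their number, their indices and the sum of their $\ell_j$ are all at most $C\log(1/\varepsilon_n)$. So they contribute at most $(C\log(1/\varepsilon_n))^{r+1}\varepsilon_n^{1/2}$ to the first sum and, by \eqref{eq:epsomega}, at most $C2^{-n}$ to the second. As the $\varepsilon_n$ are distinct powers of $2$ below $\varepsilon_0$, summation over $n$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:cascade}
Put $F(\eta,\cdot)\coloneqq F_j$ for $\eta\in(\eta_{j+1},\eta_j)$. Let $T\in(0,1]$ and $J\geq1$. There are no bounded measurable functions $p,q$ on $(0,T)\times(0,\eta_J)$ which satisfy
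\[
p(\xi,\eta)=\int_0^\eta F(\eta',(p+q)(\xi,\eta'))\dd\eta',\qquad q(\xi,\eta)=\int_0^\xi F(\eta,(p+q)(\xi',\eta))\dd\xi'
\]
almost everywhere.
\end{prop}

\begin{proof}
Assume that $p,q$ exist. We use the representative of $p$ given by the first integral. Below, $n$ is always so large that the stages involved lie in $(0,\eta_J)$. Let $a_n\varphi_n$ be the restriction of $p$ to the line on which stage $n$ begins. By Lemma~\ref{lem:goursat}, stage $n$ maps $a_n\varphi_n$ to $a_{n-1}\varphi_{n-1}$, up to null sets.

We first verify the assumptions of Proposition~\ref{prop:stage}. As there is no first stage, this cannot be done by induction, and we use only the sizes and supports of the $F_j$. The sum of $w_j\|F_j\|_\infty$ over stage $n$ is at most
\[
Ca_n\log(1/\varepsilon_n)+(3\log2)\,a_{n-1}\leq\tfrac52a_{n-1}.
\]
Summing over all preceding stages, we get $|p|\leq\frac52\sum_{k\geq n-1}a_k\leq3a_{n-1}$ throughout stage $n$. In particular, $|\varphi_{n-1}|\leq3$. In the same way, $|p|\leq Ca_n\log(1/\varepsilon_n)$ on the line where the doubling layers of stage $n$ begin.

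In these doubling layers, $F_j$ is supported in $[-\frac52a_{n-1},\frac52a_{n-1}]$. Hence $q_\xi=0$ wherever $|q|>6a_{n-1}$, and so $|q|\leq6a_{n-1}$. For $0\leq\xi_1\leq\xi_2\leq T$, Fubini's theorem gives
\[
\Bigl|\int_{\xi_1}^{\xi_2}p(\xi,\eta_j)-p(\xi,\eta_{j+1})\dd\xi\Bigr|=\Bigl|\int_{\eta_{j+1}}^{\eta_j}q(\xi_2,\eta)-q(\xi_1,\eta)\dd\eta\Bigr|\leq12a_{n-1}w_j.
\]
We sum over the doubling layers of stage $n$ and use $\varepsilon_n\leq a_{n-1}$ to obtain
\[
[\varphi_{n-1}]\leq C\Bigl(\frac{a_n}{a_{n-1}}\log\frac1{\varepsilon_n}+a_{n-1}^\kappa+\varepsilon_n\log\frac1{\varepsilon_n}\Bigr)\leq Ca_{n-1}^\kappa\leq\varepsilon_{n-1}^{17}.
\]

Thus Proposition~\ref{prop:stage} applies to $\varphi_n$ with $\varepsilon=\varepsilon_n$ for all large $n$. Let $\sigma_n$ be the function it provides. Repeated use of Lemma~\ref{lem:double} shows that
\[
|\varphi_{n-1}-\sigma_n|\leq\varepsilon_n\quad\text{outside a set of measure at most }\varepsilon_n.
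\]
The same statement for $n+1$ shows that $\varphi_n$ is $\varepsilon_{n+1}$-binary. Since $\varepsilon_{n+1}\leq\varepsilon_n^{17}$, the last part of Proposition~\ref{prop:stage} gives $\sigma_n=\sgn\varphi_n$. Therefore
\[
\|\varphi_{n-1}-\varphi_n\|_{L^1}\leq\|\varphi_{n-1}-\sigma_n\|_{L^1}+\|\sgn\varphi_n-\varphi_n\|_{L^1}\leq10\varepsilon_n.
\]
So $(\varphi_n)_n$ converges in $L^1(0,T)$ to some $\varphi$, and $|\varphi|=1$ almost everywhere. On the other hand, $[\varphi]=\lim_n[\varphi_n]=0$, which means that $\varphi=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
\emph{Step 1: the damping.} Put $d_j\coloneqq4\eta_j$. By Lemma~\ref{lem:sums}, we can take $\varepsilon_0$ so small that
\[
\|F_j\|_\infty\leq\frac\delta2,\qquad\sum_jd_j=4\sum_jjw_j\leq\frac\delta{10}.
\]
We choose numbers $M_j\in\bigcup_{k\geq1}[10k,10k+1]$ such that the intervals $W_j\coloneqq(M_j-5d_j,M_j+5d_j)$ are disjoint and contained in $\bigcup_{k\geq1}[10k-1,10k+1]$. The choice depends on the version of the theorem.

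For (a), put
\[
m_j\coloneqq w_j^{-1/4}+\Bigl(\frac{\ell_j}{w_j\,\omega(w_j^{-1/4})}\Bigr)^{1/2}.
\]
Let $M_j$ be the least multiple of $10$ which is at least $m_j+1$ and differs from $M_1,\ldots,M_{j-1}$. Then $M_j\leq m_j+1+10j$, so $\sum_jw_jM_j^2<\infty$ by Lemma~\ref{lem:sums}~(b) and (c). Moreover, $s^2\omega(s)\geq\ell_j/w_j=\|F_j'\|_\infty$ for $s\in W_j$.

For (b), put $M_j\coloneqq10j$. Then $\sum_jw_jM_j^r<\infty$ for all $r<\infty$. For (c), place the intervals $W_j$ side by side in $[10,11]$.

Let $g$ be the odd function with
\[
g(s)\coloneqq g_0(s)-\sum_jF_j(s-M_j)\quad(s\geq0).
\]
The $j$-th summand is supported in $W_j$. In (a) and (b) the sum is locally finite, so $g$ is smooth. In (c), $g$ is $\alpha$-H\"older continuous by Lemma~\ref{lem:sums}~(a). Thus $g$ has all the properties stated.

For the version with linear damping, take $M_j=10j$ and fix $\chi\in C_c^\infty((-5,5))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-4,4]$. In this case let $g$ be the odd function with
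\[
g(s)\coloneqq s-\sum_j\Bigl(F_j(s-M_j)+(s-M_j)\,\chi\Bigl(\frac{s-M_j}{d_j}\Bigr)\Bigr)\quad(s\geq0).
\]
It is smooth and satisfies $|g(s)-s|\leq\delta$.

\emph{Step 2: the data.} We use the coordinates $\xi\coloneqq\frac14(t-x)$ and $\eta\coloneqq\frac14(t+x)$. Define
\[
\mu(\eta)\coloneqq\begin{cases}M_j&\text{if }\eta_{j+1}<\eta<\eta_j,\\3&\text{otherwise,}\end{cases}\qquad\nu(\xi)\coloneqq\begin{cases}3&\text{if }\xi<0,\\0&\text{otherwise,}\end{cases}
\]
and $V\coloneqq\mu(\eta)+\nu(\xi)$. Put $u_1(x)\coloneqq\mu(x/4)+\nu(-x/4)$. Let $u_0$ be continuous with $u_0(\pm1)=0$, affine on $[-1,-\frac12]$ and $[\frac12,1]$, and a primitive of
\[
\mu(x/4)-\nu(-x/4)+x
\]
on $(-\frac12,\frac12)$. By Step~1, the data have the integrability claimed. We take $f\coloneqq0$, except in the version with linear damping, where $f\coloneqq V-1\in L^\infty(0,\infty;L^2(\Omega))$.

In all versions, the function $\Phi(z)\coloneqq\Phi(\xi,\eta,z)\coloneqq1+f-g(V+z)$ has the following properties:
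\begin{enumerate}[(i)]
\item $|\Phi(z)|\leq3+|z|$ everywhere;
\item $|\Phi(z)|\leq|z|$ if $|z|<1$ and $\min\{\xi,\eta\}<0$;
\item $\Phi(z)=F_j(z)$ if $|z|\leq4d_j$, $\xi>0$ and $\eta_{j+1}<\eta<\eta_j$.
\end{enumerate}
For (ii), observe that $V$ then equals $3$, $6$ or some $M_j+3$. So $V+z$ exceeds $2$ and lies in none of the intervals $W_k$.

\emph{Step 3: reduction to Proposition~\ref{prop:cascade}.} Assume that $u$ is a weak solution on $(0,t_0)$. We may suppose that $t_0\leq\frac14$. On $\Delta\coloneqq\{(t,x)\,;\,0<t<t_0,\ |x|<\frac12-t\}$ we put
\[
p\coloneqq U^+-\nu(\xi)+\tfrac x2,\qquad q\coloneqq U^--\mu(\eta)-\tfrac x2,\qquad z\coloneqq p+q=u_t-V.
\]
Then $p=q=0$ at $t=0$, and \eqref{eq:riemann} becomes $p_\eta=q_\xi=\Phi(z)$. Hence $z=\mathcal V\Phi(z)$, where
\[
(\mathcal Vk)(t,x)\coloneqq\frac12\int_0^tk(t',x-t+t')+k(t',x+t-t')\dd t'.
\]
The operator $\mathcal V$ preserves positivity, $\mathcal V^n1=t^n/n!$, and $\mathcal V^n|z|\to0$ in $L^1(\Delta)$. Iterating the inequality $|z|\leq\mathcal V(3+|z|)$, which follows from (i), we obtain $|z|\leq3(\e^{t}-1)<1$. In particular, $|\Phi(z)|\leq4$.

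A backward characteristic starting in $\{\min\{\xi,\eta\}<0\}$ stays in this set. There $|z|\leq\mathcal V|z|$ by (ii), so that $z=0$ and $\Phi(z)=0$. Let $T\coloneqq t_0/4$. The square $0<\xi,\eta<T$ lies in $\Delta$, and almost everywhere on it
\[
p=\int_0^\eta\Phi(z)\dd\eta',\qquad q=\int_0^\xi\Phi(z)\dd\xi'.
\]
Choose $J$ with $\eta_J\leq T$, and let $j\geq J$. In layer $j$ we have $|p|\leq4\eta_j=d_j$. Wherever $2d_j<|q|<3d_j$, it follows that $d_j<|z|<4d_j$. At such points $q_\xi=F_j(z)=0$, by (iii) and since $\spt F_j\subseteq[-d_j,d_j]$. For almost every $\eta$, the function $q(\cdot,\eta)$ is absolutely continuous and vanishes at $\xi=0$. Hence $|q|\leq2d_j$ in layer $j$.

Thus $|z|\leq3d_j$, and (iii) gives $\Phi(z)=F_j(z)$ almost everywhere in layer $j$, for all $j\geq J$. This contradicts Proposition~\ref{prop:cascade}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benardete} J.~A. Benardete. \emph{Infinity: An Essay in Metaphysics}. Clarendon Press, Oxford, 1964.

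\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{CMP} Y.~Chitour, S.~Marx and C.~Prieur. $L^p$-asymptotic stability analysis of a 1D wave equation with a nonlinear damping. \emph{J. Differential Equations} 269, 2020. Statements are cited from arXiv:1907.11712.

\bibitem{CDL} G.~Crippa and C.~De~Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616:15--46, 2008.

\bibitem{Feireisl} E.~Feireisl. Strong decay for wave equations with nonlinear nonmonotone damping. \emph{Nonlinear Anal.} 21:49--63, 1993.

\bibitem{Godunov} A.~N. Godunov. Peano's theorem in Banach spaces. \emph{Funct. Anal. Appl.} 9:53--55, 1975.

\bibitem{HarauxBook} A.~Haraux. \emph{Semi-linear Hyperbolic Problems in Bounded Domains}. Mathematical Reports 3, Harwood, 1987.

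\bibitem{Haraux2001} A.~Haraux. Remarks on weak stabilization of semilinear wave equations. \emph{ESAIM Control Optim. Calc. Var.} 6:553--560, 2001.

\bibitem{HW} P.~Hartman and A.~Wintner. On hyperbolic partial differential equations. \emph{Amer. J. Math.} 74:834--864, 1952.

\bibitem{LS} J.-L. Lions and W.~A. Strauss. Some non-linear evolution equations. \emph{Bull. Soc. Math. France} 93:43--96, 1965.

\bibitem{MV} P.~Martinez and J.~Vancostenoble. Exponential stability for the wave equation with weak nonmonotone damping. \emph{Portugal. Math.} 57(3), 2000.

\bibitem{PV} M.~Pierre and J.~Vancostenoble. Strong decay for one-dimensional wave equations with nonmonotone boundary damping. \emph{Control Cybernet.} 29(2), 2000.

\bibitem{Slemrod} M.~Slemrod. Weak asymptotic decay via a ``relaxed invariance principle'' for a wave equation with nonlinear, non-monotone damping. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 113:87--97, 1989.

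\bibitem{Strauss} W.~A. Strauss. On weak solutions of semi-linear hyperbolic equations. \emph{An. Acad. Brasil. Ci\^enc.} 42:645--651, 1970.

\bibitem{Trostorff} S.~Trostorff. Well-posedness for a general class of differential inclusions. arXiv preprint, 2018.

\bibitem{Vancostenoble} J.~Vancostenoble. Weak asymptotic decay for a wave equation with gradient dependent damping. \emph{Asymptot. Anal.} 26, 2001.

\end{thebibliography}

\end{document}
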